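\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ED}{\mathrm{EDdeg}}
\newcommand{\csm}{c_{\mathrm{SM}}}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}{Example}[section]

\begin{document}

\title{Schubert Cells and the Minimal Euclidean Distance Degree of a Real Flag Variety.}
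\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X\subset\PP(V)$ be the closed orbit of an irreducible representation of a real semisimple group, and suppose that $X$ has a real point. We prove that the Frobenius inner product minimizes the Euclidean distance degree of $X$ among all inner products on $V$. The result applies to decomposable alternating tensors, Hermitian product states, pure spinors and all other real flag varieties, and it extends to their general linear sections and to all polynomial norms. It follows from a finer inequality, one for each Schubert cell, satisfied by every real hypersurface of $X$ without real points. The special case of Segre--Veronese varieties was conjectured by Kozhasov, Muniz, Qi and Sodomaco.
\end{abstract}

\section{Introduction}

This paper is about the choice of metric which makes it algebraically simplest to approximate a vector by a highest weight vector. Let $V_\R$ be a real vector space with complexification $V$, let $Y\subset\PP(V)$ be a projective variety, and let $q$ be an inner product on $V_\R$, which we identify with its complex quadratic form. The Euclidean distance degree $\ED_q(Y)$ is the number of complex critical points of $v\mapsto q(u-v)$ on the smooth part of the affine cone over $Y$, for a general $u\in V$. It was introduced in \cite{DHOST} as the algebraic degree of the nearest point problem.\\

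This number depends on $q$. Its largest value is taken at a general $q$ and is well understood \cite{DHOST,MRW}. Its smallest value is harder to find, because it occurs when the quadric $\{q=0\}$ meets $Y$ in a very singular way. The problem of determining it was studied in \cite{KMQS}. The authors conjecture that for the varieties of partially symmetric tensors of rank one the minimum is attained by the Frobenius inner product, whose degree had been computed in \cite{FO}. They show that it is a local minimum, and they prove the conjecture for matrices, for symmetric binary tensors and for symmetric $3\times3\times3$ tensors.\\

Tensors of rank one are the highest weight vectors of a representation, and every irreducible representation of a real semisimple group carries an analogue of the Frobenius product. For this product the nearest point problem on flag varieties was considered in \cite{O}, where the degree of the variety of complete flags is computed. So the minimization problem has a natural candidate for a solution on every real flag variety. We know of no earlier result which settles it for the Grassmannians, or for the pure product states of quantum information theory.\\

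Morse theory bounds the degree from below by the total mod $2$ Betti number of the real locus, but this is in general too weak. For the $k$-th Veronese embedding of $\PP^d$ it gives $d+1$, whereas the Frobenius degree is $\sum_{j=0}^d(k-1)^j$. Our method is to look for real critical points in a family of auxiliary problems instead. We write
\[
\ED_q(X)=\sum_\nu m_\nu(q)\,n_\nu(X),
\]
where $\nu$ runs over the Schubert cells of the flag variety $X$. The integers $n_\nu(X)$ are nonnegative and independent of $q$, while $m_\nu(q)$ counts the critical points of a polynomial on an affine space. On a real cell this polynomial has a real minimum, and for the Frobenius product it has no other complex critical point.\\

The decomposition combines three known tools: the Euler characteristic formula of Aluffi and Harris \cite{AH}, Sch\"urmann's transversality theorem \cite{Sch}, and the duality between the Chern classes of opposite Schubert cells \cite{AMSS}. On a projective space it reduces to Huh's formula \cite{Huh} for the Chern class of a hypersurface complement. Sign results close to the one we need appear in \cite{SSW}.\\

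Our main objective is to prove, in theorem \ref{main}, that the Frobenius product minimizes \emph{every} coefficient $m_\nu$, and that it does so among all real forms of any degree without zeros on the real points of $X$. The minimality of its Euclidean distance degree follows, for all semisimple groups, all real forms of them and all highest weights for which $X$ has a real point.

\section{Real flag varieties and their Frobenius forms.}\label{setup}

Let $G\subset SL(V)$ be a connected semisimple complex algebraic group which is defined over $\R$ and acts irreducibly on $V$. Let $\fg$ be its Lie algebra and put $\fg_\R=\fg\cap\mathrm{End}(V_\R)$. The group $G$ has a unique closed orbit $X\subset\PP(V)$, whose dimension we denote by $d$. Throughout the paper we assume that $X(\R)\neq\emptyset$, and we call $X$ a \textbf{real flag variety}. The word \emph{general} refers to a dense Zariski open set, and $\chi$ is the Euler characteristic of complex constructible sets.

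\begin{definition}
An inner product $q_0$ on $V_\R$ is called \textbf{Frobenius} if $\fg_\R$ is stable under transposition with respect to $q_0$.
\end{definition}

Such an inner product always exists \cite{Mo}.

\begin{example}\label{examples}
\begin{enumerate}
\item Let a product of groups $SL_{n_i}(\R)$ act on a tensor product of Schur modules. The restriction of the standard inner product on tensors is Frobenius. Symmetric powers give the Segre--Veronese varieties, and $\Lambda^k\R^n$ gives the Grassmannian in its Pl\"ucker embedding.
\item Let $SL_n(\C)$, seen as a real group, act on Hermitian matrices by $A\mapsto gAg^*$. The Hilbert--Schmidt product is Frobenius, $X=\PP^{n-1}\times\PP^{n-1}$, and $X(\R)$ is the set of pure states. Tensor products of these representations give the pure product states.
\item If $G$ is split over $\R$, every highest weight is allowed. This includes the Lagrangian Grassmannians, the spinor varieties and the adjoint varieties.
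\end{enumerate}
\end{example}

Fix a Frobenius product $q_0$, and let $\fg_\R=\fk\oplus\fp$ be the decomposition into skew and symmetric elements. It is a Cartan decomposition, and we use the standard structure theory attached to it \cite[Chapter VI]{Kn}. Choose a maximal abelian subspace $\fa\subset\fp$ and a system of positive restricted roots. Let $\fn$ be the sum of the positive restricted root spaces and let $\fm$ be the centralizer of $\fa$ in $\fk$. Then
\begin{equation}\label{iwasawa}
\fg_\R=\fk\oplus\fa\oplus\fn .
\end{equation}

Let $K$, $N$, $Z$ and $P_0=ZN$ be the connected complex subgroups of $G$ with Lie algebras $\fk_\C$, $\fn_\C$, $(\fm\oplus\fa)_\C$ and $(\fm\oplus\fa\oplus\fn)_\C$. The group $K$ preserves $q_0$, and $P_0$ is minimal among the parabolic subgroups defined over $\R$. Choose a maximal abelian subalgebra $\ft_0\subset\fm$, and let $T$ be the maximal torus with Lie algebra $\ft=(\ft_0\oplus\fa)_\C$. Finally choose a Borel subgroup $B$ with $T\subset B\subset P_0$, so that $B=N\,(B\cap Z)$, and let $B^-$ be the opposite Borel subgroup.\\

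Let $\lambda$ be the highest weight of $V$ and let $\Lambda$ be its orbit under the Weyl group. For $\nu\in\Lambda$ the weight space $V_\nu$ is a line $\C v_\nu$, and the points $x_\nu=[v_\nu]$ are the fixed points of $T$ in $X$. We denote by $p_\nu$ the linear form giving the coefficient of $v_\nu$ in the weight decomposition. The Schubert cells and the opposite cells are
\[
C_\nu=B\,x_\nu,\qquad C^\nu=B^-x_\nu .
\]
They are affine spaces, of dimensions $d_\nu$ and $d-d_\nu$, and each of the two families is a partition of $X$.

\begin{definition}
A weight $\nu\in\Lambda$ is called \textbf{real} if $x_\nu\in X(\R)$.
\end{definition}

If $G$ is split, all the weights in $\Lambda$ are real. In the second example above, only $n$ of the $n^2$ weights are.

\begin{lemma}\label{cells}
\begin{enumerate}
\item The form $p_\nu$ has no zero on $C_\nu$ and vanishes on $\overline{C_\nu}\setminus C_\nu$. The same holds for $C^\nu$. Moreover $p_\nu(bv)=\nu(b)p_\nu(v)$ for $b\in B$ and $[v]\in C_\nu$.
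\item The weight $\lambda$ is real.
\item If $\nu$ is real, then $v_\nu$ is killed by the root vectors of $Z$, we have $C_\nu=Nx_\nu$, and $v_\nu$ and $p_\nu$ can be chosen real.
\end{enumerate}
\end{lemma}

\begin{proof}
1) Order the weights by the positive roots of $B$. A nonzero vector over $C_\nu$ has a nonzero component of weight $\nu$, and all its other components have weights $>\nu$. This gives the first and the last assertions. If $C_{\nu'}$ is another cell contained in $\overline{C_\nu}$, then $x_{\nu'}\in\overline{C_\nu}$, so $\nu'>\nu$. Vectors over $C_{\nu'}$ therefore have no component of weight $\nu$. For $C^\nu$ we reverse the order.\\

2) The stabilizer of a real point of $X$ is a parabolic subgroup defined over $\R$. The minimal such subgroups are conjugate under $G(\R)$ by \cite{BT}, so $P_0$ fixes a real point of $X$. This point is fixed by $B$, and so it is $x_\lambda$.\\

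3) Choose $v_\nu$ real. Complex conjugation permutes the weight spaces and preserves $V_\nu$, so $p_\nu$ is real. The elements of $\ft_0$ are skew and preserve the line $\R v_\nu$, hence $\nu$ vanishes on $\ft_0$. If $\alpha$ is a root of $Z$, its coroot lies in $(\ft_0)_\C$, so $\alpha$ is orthogonal to $\nu$. Then $\nu+\alpha$ is longer than $\nu$ and is not a weight of $V$. Thus the root vectors of $Z$ kill $v_\nu$, the group $Z$ fixes $x_\nu$, and $Bx_\nu=Nx_\nu$.
\end{proof}

\section{Critical points and Euler characteristics.}

All our counts of critical points come from the following well known form of the Poincar\'e--Hopf theorem (see \cite{Si,CHKS}). Critical points are counted with multiplicity, and on a variety of dimension $0$ every point is critical, with multiplicity one.

\begin{lemma}\label{PH}
Let $\overline U$ be a smooth projective variety of pure dimension $k$, and let $D$ be a simple normal crossing divisor such that $U=\overline U\setminus D$ is affine. Let $\varphi$ be an invertible regular function on $U$ which has a zero or a pole along every component of $D$. Then $\varphi$ has finitely many critical points on $U$, and their number is $(-1)^k\chi(U)$.
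\end{lemma}

\begin{proof}
The form $d\varphi/\varphi$ is a section of the vector bundle $\Omega^1_{\overline U}(\log D)$. Its residue along each component of $D$ is a nonzero integer, so this section has no zero on $D$. Its zero scheme is then projective and contained in the affine variety $U$, hence finite. The length of this scheme is the degree of $c_k(\Omega^1_{\overline U}(\log D))$, which is $(-1)^k\chi(U)$.
\end{proof}

\begin{definition}
Let $Y\subset\PP(V)$ be a smooth irreducible closed subvariety of dimension $e$, and let $s$ be a form of degree $r\geq1$ which is not identically zero on $Y$. We put
\[
\delta_s(Y)=(-1)^e\,\chi\big(Y\setminus\{sf=0\}\big),
\]
where $f$ is a general linear form.
\end{definition}

\begin{remark}\label{meaning}
\begin{enumerate}
\item The integer $\delta_s(Y)$ is the number of critical points of $f^r/s$ on $Y\setminus\{sf=0\}$. Indeed, take a log resolution of $(Y,\{s=0\})$ which is an isomorphism where $s\neq0$. By Bertini's theorem the pullback of $\{f=0\}$ is transversal to all the strata of the pullback of $\{s=0\}$, and lemma \ref{PH} applies. Thus $\delta_s(Y)$ counts the lines of the cone over $Y$ which carry a critical point of $f$ on the unit sphere $\{s=1\}$ of this cone.
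\item If $q$ is a nondegenerate quadratic form, then $\delta_q(Y)=\ED_q(Y)$. This is the Euler characteristic formula of Aluffi and Harris \cite{AH}.
\end{enumerate}
\end{remark}

The same count can be made on a Schubert cell in general position, with $p_\nu$ in the role of $f$.

\begin{proposition}\label{count}
Let $Y\subset X$ be a smooth irreducible closed subvariety, and let $s$ be a form of degree $r\geq 1$ which is not identically zero on $Y$. Let $C$ be one of the cells $C_\nu$, $C^\nu$, and put $k=\dim C+\dim Y-d$. For a general $g\in G$ the variety
\[
U=(gC\cap Y)\setminus\{s=0\}
\]
is empty or smooth of pure dimension $k$, and $(-1)^k\chi(U)$ is the number of critical points on $U$ of the function
\[
\varphi=(p_\nu\circ g^{-1})^r/s .
\]
In particular $(-1)^k\chi(U)\geq0$.
\end{proposition}

\begin{proof}
Choose projective resolutions $\pi:\widetilde C\to\overline C$ and $\rho:\widetilde Y\to Y$ which are isomorphisms over $C$ and over $Y\setminus\{s=0\}$, and such that
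\[
E=\pi^{-1}(\overline C\setminus C),\qquad F=\rho^{-1}(\{s=0\})
\]
are simple normal crossing divisors. Write $E_I$ and $F_J$ for the intersections of their components, with $E_\emptyset=\widetilde C$ and $F_\emptyset=\widetilde Y$.

These are finitely many smooth varieties mapping to the homogeneous space $X$. By Kleiman's theorem \cite{Kl}, for a general $g$ the maps $g\pi:E_I\to X$ and $\rho:F_J\to X$ are transversal for all $I$ and $J$. Hence the fiber product
\[
\overline U=\{(z,y)\in\widetilde C\times\widetilde Y\;:\;g\pi(z)=\rho(y)\}
\]
is empty or smooth of pure dimension $k$, and it is transversal to each $E_I\times F_J$. The pullbacks $E'$ and $F'$ of $E$ and $F$ to $\overline U$ therefore have no common component, and $D=E'\cup F'$ is a simple normal crossing divisor.

The complement of $D$ is $U$. It is affine, being closed in the affine variety $gC\setminus\{s=0\}$. By lemma \ref{cells}-1 the pullback of $p_\nu\circ g^{-1}$ vanishes exactly on $E'$, while the pullback of $s$ vanishes exactly on $F'$. So $\varphi$ has a zero along each component of $E'$ and a pole along each component of $F'$, and we can apply lemma \ref{PH}.
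\end{proof}

\section{Decomposition along the Schubert cells.}

Let $A$ and $A'$ be constructible subsets of $X$. The function $g\mapsto\chi(A\cap gA')$ is constructible on $G$, and we denote its general value by $\langle A,A'\rangle$. Clearly $\langle A,A'\rangle=\langle A',A\rangle$.\\

Let $\csm(A)\in H_*(X,\mathbb{Z})$ be the Chern--Schwartz--MacPherson class of $A$ \cite{Mac}. Its degree is $\chi(A)$, and if $A$ is irreducible its term of highest dimension is $[\overline A]$. Sch\"urmann's theorem \cite{Sch} states that if $A$ and $A'$ are unions of strata of two mutually transversal Whitney stratifications of $X$, then
\[
\csm(A\cap A')=\csm(A)\cdot\csm(A')\cdot c(TX)^{-1}.
\]
By Kleiman's theorem this applies to $A$ and $gA'$ for a general $g$. Since $G$ is connected, it acts trivially on homology, and so
\begin{equation}\label{pairing}
\langle A,A'\rangle=\int_X\csm(A)\cdot\csm(A')\cdot c(TX)^{-1}.
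\end{equation}
The next lemma is the duality of \cite{AMSS}. We recall its short proof.

\begin{lemma}\label{duality}
For all constructible subsets $A,A'\subset X$ we have
\[
\langle A,A'\rangle=\sum_{\nu\in\Lambda}\langle A,C_\nu\rangle\,\langle C^\nu,A'\rangle .
\]
\end{lemma}

\begin{proof}
A general $g\in G$ lies in $BB^-$, so $\langle C_\nu,C^{\nu'}\rangle=\chi(C_\nu\cap C^{\nu'})$. This is the number of fixed points of $T$ in $C_\nu\cap C^{\nu'}$, which is $1$ if $\nu=\nu'$ and $0$ otherwise.

The classes $\csm(C_\nu)$ form a basis of $H_*(X,\mathbb{Z})$, because their leading terms are the Schubert classes, and so do the classes $\csm(C^\nu)$. We have just seen that these two bases are dual for the bilinear form on the right of \eqref{pairing}. Hence $\csm(A')=\sum_\nu\langle C^\nu,A'\rangle\,\csm(C_\nu)$, and the formula follows from \eqref{pairing}.
\end{proof}

\begin{definition}
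Let $s$ be a form of positive degree which is not identically zero on $X$, let $Y\subset X$ be a smooth irreducible closed subvariety of dimension $e$, and let $f$ be a general linear form. For $\nu\in\Lambda$ we put
\begin{align*}
m_\nu(s)&=(-1)^{d_\nu}\,\big\langle X\setminus\{s=0\},\,C_\nu\big\rangle,\\
n_\nu(Y)&=(-1)^{e-d_\nu}\,\big\langle C^\nu,\,Y\setminus\{f=0\}\big\rangle .
\end{align*}
\end{definition}

\begin{proposition}\label{decomposition}
The integers $m_\nu(s)$ and $n_\nu(Y)$ are nonnegative, and for a general $g\in G$ we have
\[
\delta_s(gY)=\sum_{\nu\in\Lambda}m_\nu(s)\,n_\nu(Y).
\]
\end{proposition}

\begin{proof}
Proposition \ref{count} applied to $(X,s,C_\nu)$, where $k=d_\nu$, gives $m_\nu(s)\geq0$. Applied to $(Y,f,C^\nu)$, where $k=e-d_\nu$, it gives $n_\nu(Y)\geq0$.

Now consider the constructible function
\[
(g,f)\longmapsto\chi\big(g(Y\setminus\{f=0\})\setminus\{s=0\}\big)
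\]
on $G\times V^*$. If we first choose $g$ general and then $f$ general, we find that its general value is $(-1)^e\delta_s(gY)$. If we make these choices in the other order, we find $\langle X\setminus\{s=0\},Y\setminus\{f=0\}\rangle$. Lemma \ref{duality} now gives the formula, the signs being matched by $(-1)^{d_\nu}(-1)^{e-d_\nu}=(-1)^e$.
\end{proof}

\begin{remark}
By the duality of the two bases, the $m_\nu(s)$ are up to sign the coordinates of the Chern class of the complement of $\{s=0\}$:
\[
\csm\big(X\setminus\{s=0\}\big)=\sum_{\nu\in\Lambda}(-1)^{d_\nu}\,m_\nu(s)\,\csm(C^\nu).
\]
\end{remark}

\section{Forms without real zeros.}

So far the real structure has played no part in the counts. It enters through the following observation.

\begin{proposition}\label{lower}
Let $s$ be a real form of degree $r\geq1$ with no zero on $X(\R)$. Then $m_\nu(s)\geq1$ for every real weight $\nu$.
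\end{proposition}

\begin{proof}
Since $G$ is connected, $G(\R)$ is Zariski dense in $G$. So we can choose $g\in G(\R)$ for which proposition \ref{count} holds with $Y=X$ and $C=C_\nu$, and for which $\chi(gC_\nu\setminus\{s=0\})$ has its general value. It is enough to find one critical point of $\varphi=(p_\nu\circ g^{-1})^r/s$ on $gC_\nu\setminus\{s=0\}$.

By lemma \ref{cells}-3, the cell $gC_\nu$, its closure and the function $\varphi$ are defined over $\R$. Let $M$ be the set of real points of $g\overline{C_\nu}$, which is compact. The form $s$ has no zero on $M$, so $\varphi$ is a continuous real function on $M$. By lemma \ref{cells}-1 it vanishes at the points of $M$ outside $gC_\nu$, and it is nonzero at $gx_\nu\in M$.

Therefore $|\varphi|$ attains its maximum on $M$ at a real point $x$ of the smooth variety $gC_\nu$. The differential of $\varphi$ vanishes on the real tangent space at $x$, and hence on its complexification $T_x(gC_\nu)$.
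\end{proof}

\section{The moment map of the Frobenius form.}

We now show that the bounds of propositions \ref{decomposition} and \ref{lower} are attained by $q_0$, for all the cells at once. The argument is a complex counterpart of the classical determination of the critical points of height functions on real flag manifolds \cite{DKV}.\\

Let $\kappa(\xi,\eta)=\mathrm{tr}(\xi\eta)$ be the trace form of $V$. It is invariant and nondegenerate on $\fg$, and $\fp_\C$ is the orthogonal complement of $\fk_\C$. For $\nu\in\Lambda$ let $h_\nu\in\ft$ be defined by $\kappa(h_\nu,\xi)=\nu(\xi)$ for all $\xi\in\ft$. The $h_\nu$ form an orbit of the Weyl group. Put $c=\kappa(h_\lambda,h_\lambda)$.

The eigenvalues of $h_\nu$ on $V$ are the scalar products of $\nu$ with the weights of $V$, so they are real. No weight is longer than $\nu$. By the Cauchy--Schwarz inequality, $c$ is therefore a \emph{simple} eigenvalue of $h_\nu$, and its eigenline is $x_\nu$.

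\begin{definition}
Put $X^0=X\setminus\{q_0=0\}$. The \textbf{moment map} is the regular map $\mu:X^0\to\fg$ defined by
\[
\kappa\big(\mu([v]),\xi\big)=\frac{q_0(v,\xi v)}{q_0(v,v)}\qquad\text{for all }\xi\in\fg .
\]
\end{definition}

\begin{lemma}\label{moment}
For every $x\in X^0$ the element $\mu(x)$ lies in $\fp_\C$ and is conjugate to $h_\lambda$ under $G$. Its eigenline for the eigenvalue $c$ is $x$.
\end{lemma}

\begin{proof}
The elements of $\fk_\C$ are skew, so $\mu(x)$ is orthogonal to $\fk_\C$. This is the first assertion.

The point $x_\lambda$ is real, so it lies in $X^0$. Let us check that $\mu(x_\lambda)=h_\lambda$. For $\xi\in\ft$ we have $\kappa(\mu(x_\lambda),\xi)=\lambda(\xi)$. Now let $\xi$ be a root vector, for a root $\alpha$. If $\alpha$ vanishes on $\fa$, then $\xi v_\lambda=0$ by lemma \ref{cells}. Otherwise $v_\lambda$ and $\xi v_\lambda$ lie in different joint eigenspaces of $\fa$, and these are orthogonal because $\fa$ consists of symmetric operators. In both cases $\kappa(\mu(x_\lambda),\xi)=0$, as required.

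The map $\mu$ is $K$-equivariant, so the lemma holds on the orbit $Kx_\lambda$. By \eqref{iwasawa} we have $\fk_\C+\fb=\fg$, where $\fb$ is the Lie algebra of $B$. Hence $KB$ is open and dense in $G$, and $Kx_\lambda$ is dense in $X$. The conjugacy class of the semisimple element $h_\lambda$ is closed, and the equation $\mu([v])v=cv$ is a closed condition. So both properties hold on all of $X^0$.
\end{proof}

\begin{proposition}\label{frobenius}
We have $m_\nu(q_0)=1$ if $\nu$ is real, and $m_\nu(q_0)=0$ otherwise.
\end{proposition}

\begin{proof}
A general $g\in G$ has the form $g=kb$ with $k\in K$ and $b\in B$. The element $k$ preserves $q_0$, and by lemma \ref{cells}-1 the element $b$ preserves $C_\nu$ and multiplies $p_\nu$ by a nonzero constant over it. By proposition \ref{count}, $m_\nu(q_0)$ is therefore the number of critical points of
\[
\varphi=p_\nu^2/q_0\quad\text{on}\quad C_\nu\cap X^0 .
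\]

Let $x$ be such a critical point, and let $\fu$ be the nilradical of $\fb$. The elements of $\fu$ define vector fields tangent to $C_\nu$, along which $p_\nu$ is constant on the cone over $C_\nu$. The derivative of $\log\varphi$ at $x$ along $\xi\in\fu$ is thus $-2\kappa(\mu(x),\xi)$. So $\mu(x)$ is orthogonal to $\fu$, that is,
\[
\mu(x)\in\fb\subset(\fm\oplus\fa\oplus\fn)_\C .
\]
Transposition preserves $\fm\oplus\fa$ and sends $\fn$ to the sum of the negative restricted root spaces. Since $\mu(x)$ is symmetric, its component in $\fn_\C$ is zero. Its component in $\fm_\C$ is zero too, because $\fm\subset\fk$. Hence $\mu(x)\in\fa_\C\subset\ft$.

Two elements of $\ft$ which are conjugate under $G$ are conjugate under the Weyl group. By lemma \ref{moment} we get $\mu(x)=h_{\nu'}$ and $x=x_{\nu'}$ for some $\nu'\in\Lambda$. As $x\in C_\nu$, we have $\nu'=\nu$.

Moreover $h_\nu$ lies in $\fa_\C$ and has real eigenvalues. Since $\fa$ consists of commuting real symmetric operators, this forces $h_\nu\in\fa$. The eigenline $x_\nu$ of its simple real eigenvalue $c$ is then real. We have shown that $\varphi$ has no critical point if $\nu$ is not real, and that $x_\nu$ is the only possible one if $\nu$ is real.\\

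It remains to see that when $\nu$ is real, $x_\nu$ is a nondegenerate critical point. By lemma \ref{cells}-3 we can identify $C_\nu$ with $Nv_\nu\subset V$, and then $1/\varphi$ is the restriction of $q_0$. We have $Nv_\nu\subset v_\nu+V'$, where $V'$ is a sum of joint eigenspaces of $\fa$ different from the one containing $v_\nu$. Thus $V'$ is orthogonal to $v_\nu$, and
\[
q_0(v_\nu+y)=q_0(v_\nu)+q_0(y)\qquad\text{for }y\in V'.
\]
So $v_\nu$ is a critical point of $q_0$ on $Nv_\nu$, and the Hessian there is twice the restriction of $q_0$ to the tangent space $\fn_\C v_\nu$. This space is the complexification of $\fn v_\nu\subset V_\R$, on which $q_0$ is positive definite.
\end{proof}

\section{The Main Theorem}

Putting together the results of the last three sections, we obtain the following.

\begin{theorem}\label{main}
Let $X\subset\PP(V)$ be a real flag variety of the group $G$, and let $q_0$ be a Frobenius inner product. Let $s$ be a real form of positive degree with no zero on $X(\R)$. Then:
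\begin{enumerate}
\item For every $\nu\in\Lambda$ we have $m_\nu(s)\geq m_\nu(q_0)$.
\item For every smooth irreducible closed subvariety $Y\subset X$ and a general $g\in G$ we have
\[
\delta_s(gY)\;\geq\;\delta_{q_0}(gY)\;=\sum_{\nu\ \mathrm{real}}n_\nu(Y).
\]
Equality holds if and only if $m_\nu(s)=m_\nu(q_0)$ for every $\nu$ such that $n_\nu(Y)\neq0$.
\item For every inner product $q$ on $V_\R$ we have
\[
\ED_q(X)\;\geq\;\ED_{q_0}(X).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
1) If $\nu$ is real, then $m_\nu(s)\geq1=m_\nu(q_0)$ by propositions \ref{lower} and \ref{frobenius}. If it is not, then $m_\nu(s)\geq0=m_\nu(q_0)$ by propositions \ref{decomposition} and \ref{frobenius}.

2) The value of $\delta_{q_0}(gY)$ is given by propositions \ref{decomposition} and \ref{frobenius}. By proposition \ref{decomposition} we also have
\[
\delta_s(gY)-\delta_{q_0}(gY)=\sum_{\nu\in\Lambda}\big(m_\nu(s)-m_\nu(q_0)\big)\,n_\nu(Y),
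\]
and every term of this sum is nonnegative.

3) Take $Y=X$ and $s=q$ in 2), and use remark \ref{meaning}-2.
\end{proof}

Applied to example \ref{examples}, the theorem reads as follows.

\begin{corollary}
Among all inner products on the ambient real vector space:
\begin{enumerate}
\item The standard product on $\Lambda^k\R^n$ minimizes the Euclidean distance degree of the variety of decomposable alternating tensors. The same holds for the highest weight vectors of any tensor product of Schur modules, and in particular for the Segre--Veronese varieties, as conjectured in \cite{KMQS}.
\item The Hilbert--Schmidt product on the Hermitian operators of $\C^{n_1}\otimes\dots\otimes\C^{n_k}$ minimizes the Euclidean distance degree of the variety of pure product states.
\end{enumerate}
\end{corollary}

The minimum is inherited by two families of varieties which are not homogeneous in general.

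\begin{corollary}
Let $q$ be an inner product on $V_\R$, and let $q^*$ be the dual inner product on $V_\R^*$.
\begin{enumerate}
\item If $Y$ is a general linear section of $X$ of positive dimension, then $\ED_q(Y)\geq\ED_{q_0}(Y)$.
\item If $X\neq\PP(V)$ and $X^\vee\subset\PP(V^*)$ is the dual variety, then $\ED_{q^*}(X^\vee)\geq\ED_{q_0^*}(X^\vee)$.
\end{enumerate}
\end{corollary}

\begin{proof}
A general linear section of positive dimension is smooth and irreducible, and a general translate of it is again a general linear section. So 1) follows from theorem \ref{main}-2. For 2) we use theorem \ref{main}-3 and the equality $\ED_{q^*}(X^\vee)=\ED_q(X)$ of \cite[Section 5]{DHOST}.
\end{proof}

By remark \ref{meaning}-1, the theorem also compares norms of different degrees. If $s$ is any positive definite form, for instance the sum of the $2k$-th powers of the coordinates, then maximizing a general linear form over the highest weight vectors with $s=1$ involves at least $\ED_{q_0}(X)$ complex critical lines.

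\begin{example}
Let $X$ be the Grassmannian of $2$-planes in $\C^4$, which is a quadric in $\PP^5$. Its six cells are real, of dimensions $0,1,2,2,3,4$. A general hyperplane misses the point. It cuts each of the next four cells along an affine space of codimension one, whose complement has Euler characteristic $0$. It cuts the open cell along a smooth affine quadric with the homotopy type of $S^3$, whose complement has Euler characteristic $1$. So only two of the numbers $n_\nu(X)$ are nonzero, and
\[
\ED_q(X)=1+m(q),
\]
where $m(q)\geq1$ is the coefficient of the open cell. The minimum is $2$, the number of singular values of a general skew-symmetric $4\times4$ matrix, counted without repetition.
\end{example}

\begin{example}
Let $X$ be the $k$-th Veronese embedding of $\PP^d$. A general hypersurface of degree $k$ in $\C^j$ has a complement of Euler characteristic $(1-k)^j$. So $n_\nu(X)=(k-1)^j$ when $\dim C^\nu=j$, and the minimum is $\sum_{j=0}^d(k-1)^j$. This is the number of eigenvectors of a general symmetric tensor \cite{CS}.

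The absence of real zeros cannot be dropped. Let $X$ be the conic $a_0a_2=a_1^2$, for which the minimum is $2$. The real quadratic form $q=a_0^2+a_0a_2-a_1^2$ is nondegenerate and vanishes at a single point of $X$. Hence $\ED_q(X)$ is minus the Euler characteristic of a projective line with three points removed, which is $1$.
\end{example}

\section{Conclusion}

We have found the least Euclidean distance degree of every real flag variety, and an inner product which attains it. We have not classified the inner products which attain it. Theorem \ref{main}-2 reduces this to the equalities $m_\nu(q)=m_\nu(q_0)$ for the weights with $n_\nu(X)\neq0$. These hold whenever $q$ agrees on the cone over $X$ with a Frobenius product, and we do not know for which embeddings there are other solutions.

The homogeneity of $X$ was used to move the Schubert cells into general position, and our argument says nothing about varieties on which this cannot be done. The secant varieties of $X$, which correspond to approximation by tensors of higher rank, are the natural next case.

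\end{document}
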